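\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title{Centraliser Dimension of Graph Products and Braid Groups
\footnote{{\em Mathematics Subject Classification} 20F36 (primary), 20E06, 20E15, 20F65 (secondary)}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\cd}{\operatorname{cdim}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\maketitle

\begin{abstract}
Duncan, Kazachkov and Remeslennikov proved that the centraliser dimension of a finitely generated partially commutative group is attained by centralisers of sets of generators. We show that the centraliser lattice of any graph product of groups admits a strictly order preserving retraction onto its canonical sublattice, and we deduce an exact formula for the centraliser dimension. The corresponding statement for Artin groups is false: we prove that the braid group $B_n$ has centraliser dimension $2n-4$.
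\end{abstract}

\section{Introduction}

Graph products, introduced by Green \cite{Green}, include free products, direct products, right-angled Coxeter groups and partially commutative (right-angled Artin) groups. This paper is about the chains of centralisers in these groups.

The starting point is the main theorem of Duncan, Kazachkov and Remeslennikov \cite{DKR2}: a finitely generated partially commutative group has a longest chain of centralisers in which every term is the centraliser of a set of generators. In \cite{DKR3} the same authors described all centralisers in these groups and shortened the proof. Partially commutative groups in the varieties of class $2$ nilpotent and of metabelian groups were studied by Blatherwick \cite{Bla} and Timoshenko \cite{Tim}. Yumak \cite{Yu} recently analysed infinite chains of centralisers in a particular family of infinitely generated partially commutative groups. For direct and free products see \cite{MS} and \cite{DKR1}.

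Let $\Gamma$ be a simple graph, finite or infinite, with vertex set $V$, and let $G_v$ be a non-trivial group for each $v\in V$. The {\em graph product} $G$ is obtained from the free product of the {\em vertex groups} $G_v$ by making $G_u$ commute with $G_v$ whenever $u$ and $v$ are adjacent. We put
\[
X=\bigcup_{v\in V}(G_v\setminus\{1\}).
\]
The partially commutative groups are those in which every $G_v$ is infinite cyclic.

For a subset $S$ of a group $H$ we write $C_H(S)$, or $C(S)$, for its centraliser. The centralisers in $H$ form a lattice $\fC(H)$ under inclusion. If $D\in\fC(H)$ we put $D'=C(D)$; the map $D\mapsto D'$ is an order reversing involution. The symbol $<$ denotes strict inclusion.

\begin{defn}[{\em cf.} \cite{MS}, \cite{DKR2}]
The {\em centraliser dimension} $\cd(H)$ is the height of $\fC(H)$, that is, the supremum of the lengths $m$ of chains $C_0>\cdots>C_m$ of centralisers in $H$.
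\end{defn}

A centraliser in the graph product $G$ is {\em canonical} if it has the form $C(S)$ with $S\subseteq X$. The canonical centralisers form a sublattice $\fC(X;G)$, which for partially commutative groups is the one considered in \cite{DKR2}. Our main result, Theorem \ref{thm:main}, gives a map
\[
\sigma:\fC(G)\longrightarrow\fC(X;G)
\]
which fixes every canonical centraliser and preserves strict inclusions. Thus every chain of centralisers, of any order type, can be replaced term by term by a canonical chain. There is no hypothesis on the graph or on the vertex groups. The equality of the heights of the two lattices, and with it the theorem of \cite{DKR2}, is an immediate consequence. We borrow from \cite[Section 4]{DKR3} the idea of replacing a long block by one vertex of its support. The description of all centralisers and the counting argument used there are replaced by an argument on Bass--Serre trees.

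In Theorem \ref{thm:formula} we derive an exact formula for $\cd(G)$. It involves the group $G_v$ only through the number $\cd(G_v)$ and through whether $Z(G_v)$ is trivial. We also determine which graph products satisfy the minimal condition on centralisers, and we observe that computing the centraliser dimension of a partially commutative group is NP-hard.

One would next like the theorem of \cite{DKR2} to hold for all Artin groups. It does not. In Theorem \ref{thm:braid} we prove that $\cd(B_n)=2n-4$, whereas centralisers of sets of standard generators give chains of length at most $n-1$. The closest earlier result is the computation by Bering, Conant and Gaster \cite{BCG} of the nested complexity length of curve graphs, which gives the value $2n-4$ for centralisers of sets of Dehn twists. Our upper bound covers arbitrary sets of braids. We do not obtain a formula for general Artin groups.

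\section{Preliminaries}

For $Y\subseteq V$ let $G(Y)$ be the subgroup generated by the $G_v$ with $v\in Y$. It is the graph product over the full subgraph on $Y$, and killing the other vertex groups gives a retraction $\rho_Y:G\to G(Y)$. Let $\lk(Y)$ be the set of vertices adjacent to all vertices of $Y$. Put $v^\perp=\lk(v)\cup\{v\}$ and $Y^\perp=\bigcap_{v\in Y}v^\perp$. The {\em non-commutation graph} $\Phi(Y)$ has vertex set $Y$, two distinct vertices being joined when they are not adjacent in $\Gamma$.

The length $|g|$ is the least number of letters in a word over $X$ representing $g$. By the normal form theorem \cite{Green}, a shortest word for an element of $G(Y)$ has all its letters in $G(Y)$. Elements of $X$ from different vertex groups commute if and only if the vertices are adjacent.

Write $g^u=u^{-1}gu$. If $g\in G(Y)$ and $g^u\in G(Z)$, then $g^{\rho_Y(u)}=\rho_Y(g^u)\in G(Y\cap Z)$. So there is a smallest set $\alpha(g)\subseteq V$ such that $g$ is conjugate into $G(\alpha(g))$. It is finite, and it depends only on the conjugacy class of $g$. The retractions also show that
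\begin{equation}\label{eq:supp}
\alpha(h_1h_2)=\alpha(h_1)\cup\alpha(h_2)\quad\text{if } h_1\in G(Y),\ h_2\in G(\lk Y).
\end{equation}
We call $g\ne1$ a {\em block} if $\Phi(\alpha(g))$ is connected. A block is {\em short} if $|\alpha(g)|=1$, that is, if it is conjugate into $X$. Otherwise it is {\em long}.

We use the following description of the centraliser of one element; see also \cite[Theorem 2.6]{EH}. The statement for infinite graphs follows from that for finite graphs, since any two elements lie in some $G(Z)$ with $Z$ finite.

\begin{thm}[Barkauskas \cite{Bar}]\label{thm:bar}
Let $g\in G(Y)$, where $Y=\alpha(g)$. Let $Y_1,\dots,Y_k$ be the components of $\Phi(Y)$ and write $g=g_1\cdots g_k$ with $g_i\in G(Y_i)$. Then
\[
C(g)=C_{G(Y_1)}(g_1)\times\cdots\times C_{G(Y_k)}(g_k)\times G(\lk Y),
\]
and $C_{G(Y_i)}(g_i)$ is infinite cyclic whenever $|Y_i|\ge2$.
\end{thm}

\begin{lem}\label{lem:blocks}
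\begin{enumerate}[(i)]
\item Every centraliser in $G$ is generated by the blocks it contains.
\item If blocks $g$ and $c$ commute, then $\alpha(c)\subseteq\lk(\alpha(g))$ or $\alpha(c)=\alpha(g)$.
\item Let $g\in G(Y)^u$ be a long block, where $Y=\alpha(g)$. A centraliser which contains $g$, and also an element not commuting with $g$, contains $G(Y)^u$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In Theorem \ref{thm:bar} each $g_i$ is a block and $C(g)\le C(g_i)$. So a centraliser containing $g$ contains every $g_i$. Every element is conjugate to one of the form considered there.

(ii) After conjugation we may assume that $g\in G(Y)$, where $Y=\alpha(g)$. Then $C(g)=C_{G(Y)}(g)\times G(\lk Y)$, and by \eqref{eq:supp} the block $c$ lies in one of the two factors. If it lies in the second we are done. Otherwise $\alpha(c)\subseteq Y$. As $g\in C(c)$, Theorem \ref{thm:bar} gives $Y\subseteq\alpha(c)\cup\lk(\alpha(c))$. Since $\Phi(Y)$ is connected, $\alpha(c)=Y$.

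(iii) We may assume that $u=1$. Let $h$ not commute with $g$, and let $c$ be a block in $C(g,h)$. Suppose that $c\in G(Y)$, so that $\alpha(c)=Y$ as above. Then $C_{G(Y)}(c)$ and $C_{G(Y)}(g)$ are cyclic groups, each containing both $c$ and $g$, so they coincide. Hence $h\in C(c)=C(g)$, a contradiction. Therefore $c\in G(\lk Y)$. By (i), $C(g,h)\le G(\lk Y)$, and so $G(Y)\le C(C(g,h))$. Every centraliser containing $g$ and $h$ contains $C(C(g,h))$.
\end{proof}

The other ingredient is an elementary property of actions on trees; see \cite{Serre} for background.

\begin{lem}\label{lem:tree}
Let a group act without inversions on a tree, and let $e$ be an edge. Suppose that $g$ and $h$ have non-empty fixed sets, lying in different components of the tree obtained by removing $e$. If $c\in C(g)$ and $y\in C(h)$ commute, then $c$ or $y$ fixes $e$.
\end{lem}

\begin{proof}
Let $\Min(f)$ be the fixed set of $f$ if $f$ is elliptic, and its axis if $f$ is hyperbolic. Every $f$-invariant subtree meets $\Min(f)$. So $\Min(f_1)$ meets $\Min(f_2)$ whenever $f_1$ and $f_2$ commute.

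Suppose that $c$ does not fix $e$. If $c$ is elliptic, then $\Min(c)$ is a subtree which meets $\Min(g)$ and does not contain $e$. If $c$ is hyperbolic, then $g$ acts on its axis as a translation, and this translation is trivial because $g$ is elliptic; so $\Min(c)\subseteq\Min(g)$. In both cases $\Min(c)$ lies on the same side of $e$ as $\Min(g)$. Likewise, if $y$ does not fix $e$, then $\Min(y)$ lies on the same side as $\Min(h)$. As $\Min(c)$ meets $\Min(y)$, these cannot both happen.
\end{proof}

\section{Canonical centralisers and the retraction theorem}

We begin with the structure of canonical centralisers.

\begin{lem}\label{lem:can}
Every canonical centraliser $D$ is generated by $D\cap X$. The set $\fC(X;G)$ is closed under $D\mapsto D'$ and is a sublattice of $\fC(G)$.
\end{lem}

\begin{proof}
Let $D=C(S)$ with $S\subseteq X$, and let $U$ be the set of vertices whose groups meet $S$. For $x\in G_v\setminus\{1\}$ we have $C(x)=C_{G_v}(x)\times G(\lk v)$, so $D\le G(U^\perp)$. Each vertex of $U\cap U^\perp$ is adjacent to all other vertices of $U^\perp$. Therefore
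\[
D=\Bigl(\bigoplus_{v\in U\cap U^\perp}C_{G_v}(S\cap G_v)\Bigr)\times G(U^\perp\setminus U).
\]
This proves the first assertion, and shows that $D'=C(D\cap X)$ is canonical. Intersections of canonical centralisers are canonical, and the join of $D$ and $E$ is $(D'\cap E')'$.
\end{proof}

Choose an element $x_v\in G_v\setminus\{1\}$ for every $v\in V$, and a vertex $t(Y)\in Y$ for every finite non-empty $Y\subseteq V$. Define the {\em shadow} $s(g)\in X$ of a block $g$ by
\[
s(g)=\begin{cases}\rho_{\{v\}}(g)&\text{if }\alpha(g)=\{v\},\\ x_{t(\alpha(g))}&\text{if $g$ is long.}\end{cases}
\]
Note that $s(x)=x$ for $x\in X$. For a centraliser $D$, let $s(D)$ be the set of shadows of the blocks in $D$.

\begin{lem}\label{lem:shadow}
Commuting blocks have commuting shadows.
\end{lem}

\begin{proof}
Let $g$ and $c$ be commuting blocks and apply Lemma \ref{lem:blocks}(ii). If $\alpha(c)\subseteq\lk(\alpha(g))$, the shadows lie in the groups of adjacent vertices. If $\alpha(c)=\alpha(g)$ and the blocks are long, the shadows are equal. If $\alpha(c)=\alpha(g)=\{v\}$, the shadows are the images of $g$ and $c$ under the homomorphism $\rho_{\{v\}}$.
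\end{proof}

The converse fails already for the blocks $a$ and $a^b$ of the free group on $a,b$. The next proposition is the substitute for it.

\begin{prop}\label{prop:key}
Let $D$ and $E$ be centralisers in $G$ such that $D'$ and $E'$ commute but $D$ and $E$ do not. Then some element of $s(D)$ fails to commute with some element of $s(E)$.
\end{prop}

\begin{proof}
The hypothesis gives $D'\le E$ and $E'\le D$. By Lemma \ref{lem:blocks}(i) there are blocks $g\in D$ and $h\in E$ which do not commute.

\medskip\noindent{\bf Step 1.}
We reduce to the case where $g$ and $h$ are short. Suppose that $g$ is long, and write $g\in Q=G(Y)^u$, where $Y=\alpha(g)$.

If $g\in D'$, then $E$ contains both $g$ and $h$, so $Q\le E$ by Lemma \ref{lem:blocks}(iii). Let $w$ be a neighbour of $t(Y)$ in $\Phi(Y)$. Then $x_w^u$ is a block in $E$, and its shadow lies in $G_w\setminus\{1\}$. This shadow does not commute with $s(g)=x_{t(Y)}$, and the proposition holds.

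If $g\notin D'$, then some element of $D$ does not commute with $g$, so $Q\le D$ by the same lemma. The group $Q$ is generated by short blocks and is not centralised by $h$. We may therefore replace $g$ by a short block in $Q$. The same argument now applies to $h$.

\medskip\noindent{\bf Step 2.}
Consider all non-commuting pairs of short blocks $g\in D$, $h\in E$, together with elements $u,f\in G$ such that $g^u\in X$ and $h^u\in fXf^{-1}$. Choose these data with $|f|$ minimal. We claim that $f=1$. In proving the claim we may conjugate $D$ and $E$ by $u$. So assume that $g\in G_v$ and $h=fh_0f^{-1}$, with $h_0\in X$.

Suppose that $f\ne1$, and let $k\in G_z$ be the first letter of a shortest word for $f$. Write $f=kf_1$, so that $|f_1|<|f|$ and $h^k=f_1h_0f_1^{-1}$. By minimality $h^k\ne h$. Also $v\notin z^\perp$, since otherwise $g^k\in X$, again contrary to minimality.

Let $G$ act on the Bass--Serre tree of the splitting
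\[
G=A*_LB,\qquad A=G(V\setminus\{z\}),\quad L=G(\lk z),\quad B=G_z\times L.
\]
The vertices of the tree are the left cosets of $A$ and $B$. Let $e$ be the edge joining $A$ and $B$; its stabiliser is $L$. As $g\in A\setminus L$, the fixed set of $g$ is non-empty and lies on the side of $e$ containing $A$.

Write the chosen word for $f$ as $k_1a_1\cdots k_ra_r$, where $k_1=k,k_2,\dots,k_r$ are its letters from $G_z$ and the $a_i$ are subwords, possibly empty. For $i<r$ we have $a_i\notin L$, since otherwise $k_i$ and $k_{i+1}$ could be merged. Hence the path
\[
A,\quad B,\quad k_1A,\quad k_1a_1B,\quad k_1a_1k_2A,\quad\dots,\quad fA
\]
has no backtracking. So $fA$ and its neighbour $fB$ lie on the side of $e$ containing $B$. The element $h$ fixes one of these two vertices. It does not fix $e$, because it does not commute with $k$. Thus the fixed set of $h$ lies on the side containing $B$.

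Now $D'\le C(g)$, $E'\le C(h)$, and $D'$ commutes with $E'$. By Lemma \ref{lem:tree}, if some element of $D'$ does not fix $e$, then every element of $E'$ does. So $D'\le L$ or $E'\le L$. Since $k$ centralises $L$, it follows that $k\in D$ or $k\in E$. If $k\in D$, then the pair $(k,h)$, conjugated by $k$, contradicts minimality. If $k\in E$, then $(g,k)$ is a non-commuting pair of elements of $X$, which also contradicts minimality. This proves the claim.

\medskip\noindent{\bf Step 3.}
Return to the original $D$ and $E$. We have non-commuting blocks $g\in D$ and $h\in E$ with $g^u\in G_v$ and $h^u\in G_w$, for some $u\in G$ and $v,w\in V$. If $v\ne w$, these vertices are not adjacent, so the non-trivial elements $s(g)\in G_v$ and $s(h)\in G_w$ do not commute. If $v=w$, then $[s(g),s(h)]=\rho_{\{v\}}([g,h])$. This is non-trivial, because $\rho_{\{v\}}$ is injective on every conjugate of $G_v$.
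\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a graph product of arbitrary non-trivial groups over an arbitrary graph. The map
\[
\sigma:\fC(G)\to\fC(X;G),\qquad\sigma(D)=C(s(D')),
\]
is the identity on $\fC(X;G)$, and $D<E$ implies $\sigma(D)<\sigma(E)$. In particular every chain of centralisers in $G$ is order isomorphic to a chain of canonical centralisers, and $\cd(G)$ equals the height of $\fC(X;G)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:shadow}, $s(D)\subseteq\sigma(D)$ for every centraliser $D$. Let $D$ be canonical. By Lemma \ref{lem:can}, $D$ is generated by $D\cap X\subseteq s(D)$, so $D\le\sigma(D)$. Also $D'$ is generated by $D'\cap X\subseteq s(D')$, so $\sigma(D)\le C(D')=D$.

Now let $D<E$ be arbitrary centralisers. Then $s(E')\subseteq s(D')$, so $\sigma(D)\le\sigma(E)$. The groups $E$ and $D'$ do not commute, but their centralisers $E'$ and $D$ do. By Proposition \ref{prop:key}, some $x\in s(E)$ fails to commute with an element of $s(D')$. Then $x\in\sigma(E)\setminus\sigma(D)$.
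\end{proof}

One cannot require $\sigma$ to preserve intersections. In the free group of rank $2$, any map with the properties above sends two different maximal cyclic subgroups to the same non-trivial canonical centraliser.

\section{A formula for the centraliser dimension}

A {\em ladder} in a group $H$ is a finite or infinite sequence of pairs $(a_1,b_1),(a_2,b_2),\dots$ of elements of $H$ such that
\[
[a_i,b_i]\ne1\ \text{ for all } i,\qquad [a_i,b_j]=1\ \text{ for } i<j.
\]
A ladder gives the chain $H>C(a_1)>C(a_1,a_2)>\cdots$. Conversely, a chain $C(S_0)>C(S_1)>\cdots$ gives a ladder: choose $b_i\in C(S_{i-1})\setminus C(S_i)$, and then $a_i\in S_i$ not commuting with $b_i$. So $\cd(H)$ is the supremum of the lengths of ladders in $H$. By Theorem \ref{thm:main} and Lemma \ref{lem:can}, every descending chain of centralisers in $G$ gives a ladder of the same length with all entries in $X$.

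Consider such a ladder, with $a_i\in G_{p_i}$ and $b_i\in G_{q_i}$. Then $q_j\in p_i^\perp$ for $i<j$. Call the index $i$ {\em internal} if $p_i=q_i$, and {\em external} otherwise. For an external index we have $q_i\notin p_i^\perp$, and therefore
\begin{equation}\label{eq:ext}
p_j\ne p_i\ \text{ for } j<i,\qquad q_j\ne q_i\ \text{ for } j>i.
\end{equation}
The internal indices with $p_i=v$ give a ladder in $G_v$.

For $v\in V$ define
\[
\bigl(v^*,\omega(v)\bigr)=\begin{cases}\bigl(v^\perp,\ \cd(G_v)\bigr)&\text{if }Z(G_v)\ne1,\\ \bigl(\lk(v),\ \cd(G_v)-1\bigr)&\text{if }Z(G_v)=1.\end{cases}
\]
Given distinct vertices $v_1,\dots,v_k$, put $T_0=V$ and $T_i=T_{i-1}\cap v_i^*$. Note that $v_i\in T_{i-1}$ if and only if $v_i$ is adjacent to all of $v_1,\dots,v_{i-1}$.

\begin{thm}\label{thm:formula}
For every graph product $G$,
\[
\cd(G)=\sup\Bigl(\#\{i:T_i\ne T_{i-1}\}+\sum_{i:\ v_i\in T_{i-1}}\omega(v_i)\Bigr),
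\]
the supremum being taken over all finite sequences $v_1,\dots,v_k$ of distinct vertices.
\end{thm}

\begin{proof}
If some $\cd(G_v)$ is infinite then so are both sides, so assume that all are finite. Let $\varepsilon_i=1$ if $T_i\ne T_{i-1}$, and $\varepsilon_i=0$ otherwise. The contribution $\lambda_i$ of the index $i$ to the expression in brackets is
\[
\lambda_i=\begin{cases}\varepsilon_i&\text{if }v_i\notin T_{i-1},\\ \varepsilon_i+\cd(G_{v_i})&\text{if }v_i\in T_{i-1}\text{ and }Z(G_{v_i})\ne1,\\ \cd(G_{v_i})&\text{if }v_i\in T_{i-1}\text{ and }Z(G_{v_i})=1.\end{cases}
\]

\medskip\noindent{\bf Step 1.}
For the lower bound, fix $v_1,\dots,v_k$ and put $F_i=C(G_{v_1}\cup\dots\cup G_{v_i})$, with $F_0=G$. Then $G_u\cap F_i\ne1$ if and only if $u\in T_i$. It suffices to find a chain of length at least $\lambda_i$ from $F_{i-1}$ to $F_i$. If $v_i\notin T_{i-1}$ this is now clear.

Let $v=v_i\in T_{i-1}$, so that $G_v\le F_{i-1}$. Put $d=\cd(G_v)$ and choose a chain $Z(G_v)=S_0<\cdots<S_d=G_v$ in $\fC(G_v)$. Then
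\[
F_{i-1}\ge F_{i-1}\cap C(S_0)>\cdots>F_{i-1}\cap C(S_d)=F_i,
\]
as one sees by intersecting with $G_v$. If $Z(G_v)\ne1$ and $\varepsilon_i=1$, then there is a vertex $u\in T_{i-1}\setminus v^\perp$. The non-trivial group $G_u\cap F_{i-1}$ does not centralise $S_0$, so the first inclusion is strict as well.

\medskip\noindent{\bf Step 2.}
For the upper bound, take a finite ladder with entries in $X$, and use the notation above. Let $v_1,\dots,v_k$ be the distinct vertices among the $p_i$, in order of first occurrence. Call an external index $i$ {\em exceptional} if $Z(G_{q_i})=1$ and $q_i\in\{p_1,\dots,p_{i-1}\}$, and {\em ordinary} otherwise. Assign each exceptional index $i$ to $q_i$, and every other index $i$ to $p_i$. It suffices to show that at most $\lambda_l$ indices are assigned to $v=v_l$.

Suppose that an ordinary index $i$ is assigned to $v$. By \eqref{eq:ext} it is the first index with $p_i=v$, so $\{p_1,\dots,p_{i-1}\}=\{v_1,\dots,v_{l-1}\}$. As $i$ is not exceptional, $q_i\in T_{l-1}\setminus T_l$. Hence at most $\varepsilon_l$ ordinary indices are assigned to $v$.

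Any other index $i$ assigned to $v$ has $q_i=v$, and $p_j=v$ for some $j\le i$. Then $v_1,\dots,v_{l-1}$ all occur among $p_1,\dots,p_{i-1}$, so they are adjacent to $v$, and $v\in T_{l-1}$. This settles the case $v\notin T_{l-1}$. It also settles the case $v\in T_{l-1}$, $Z(G_v)\ne1$, where no exceptional index and at most $\cd(G_v)$ internal indices are assigned to $v$.

Finally suppose that $v\in T_{l-1}$ and $Z(G_v)=1$. Let $i_1<\cdots<i_r$ be the indices assigned to $v$. By \eqref{eq:ext}, only $i_1$ can be ordinary and only $i_r$ can be exceptional. If $i_1$ is ordinary, replace $b_{i_1}$ by an element of $G_v$ not commuting with $a_{i_1}\in G_v$. If $i_r$ is exceptional, replace $a_{i_r}$ by an element of $G_v$ not commuting with $b_{i_r}\in G_v$. Such elements exist because $Z(G_v)=1$. In a ladder the first $b$ and the last $a$ are not required to commute with anything, so we obtain a ladder of length $r$ in $G_v$. Hence $r\le\cd(G_v)=\lambda_l$.
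\end{proof}

\begin{expl}
Let $\Gamma$ be a cycle of length at least $5$ and suppose that $\cd(G_v)=d$ for all $v$. At most two indices satisfy $v_i\in T_{i-1}$. If all the centres are non-trivial then $|T_1|=3$, so $\cd(G)\le2d+4$. Four consecutive vertices of the cycle, in order, attain this bound. If all the centres are trivial then $|T_1|=2$, so $\cd(G)\le3+2(d-1)=2d+1$. This is attained by two vertices at distance $2$, followed by their common neighbour.
\end{expl}

The first part of the next corollary extends the bound in \cite[Section 4]{DKR2} on the effect of deleting a vertex.

\begin{cor}
\begin{enumerate}[(i)]
\item For every vertex $v$,
\[
\cd(G(V\setminus\{v\}))\le\cd(G)\le\cd(G(V\setminus\{v\}))+\cd(G_v)+2.
\]
\item $G$ satisfies the minimal condition on centralisers if and only if all of the following hold: every $G_v$ satisfies it; no infinite clique of $\Gamma$ consists of vertices with non-abelian groups; and there is no infinite strictly descending chain of sets of the form $Y^\perp$.
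\end{enumerate}
\end{cor}

\begin{proof}
(i) A ladder in a subgroup is a ladder in $G$, which gives the first inequality. In a ladder with entries in $X$, the vertex $v$ is involved in at most $\cd(G_v)$ internal indices and, by \eqref{eq:ext}, in at most two external ones. Deleting these leaves a ladder in $G(V\setminus\{v\})$.

(ii) An infinite descending chain gives an infinite ladder with entries in $X$. Passing to a subsequence, we may assume that the indices are all internal at one vertex, or all internal at distinct vertices, or all external. These cases violate the first, second and third conditions respectively; in the last case the chain is $\{p_1,\dots,p_i\}^\perp$. Conversely, failure of any of the conditions gives an infinite ladder of the corresponding kind.
\end{proof}

Suppose now that $\Gamma$ is finite. The number $\lambda_i$ depends only on $v_i$ and on the set $\{v_1,\dots,v_{i-1}\}$, so the formula can be evaluated by a recursion over the $2^{|V|}$ subsets of $V$. A polynomial time algorithm should not be expected, even for partially commutative groups.

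The {\em Grundy total domination number} of a graph without isolated vertices is the greatest length of a sequence of vertices in which each term has a neighbour that is not a neighbour of any earlier term. Deciding whether it is at least a given integer is NP-complete \cite{BHR}. By \cite{Lin} it equals the number of vertices minus the skew zero forcing number.

\begin{cor}
If $\Gamma$ is finite, $\Phi(V)$ has no isolated vertex and all the $G_v$ are abelian, then $\cd(G)$ is the Grundy total domination number of $\Phi(V)$. It is NP-complete to decide, given a finite graph $\Gamma$ and an integer $m$, whether the partially commutative group with graph $\Gamma$ has centraliser dimension at least $m$.
\end{cor}

\begin{proof}
Here $\omega=0$, and $V\setminus T_i$ is the union of the sets of neighbours in $\Phi(V)$ of $v_1,\dots,v_i$. Apply Theorem \ref{thm:formula}. For any finite $\Gamma$, a sequence of vertices is a certificate for the inequality $\cd(G)\ge m$.
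\end{proof}

\section{Braid groups}

We regard $B_n$ as the mapping class group of a disc with $n$ punctures, and write $P_n$ for the pure braid group. For a group $H$ let $r(H)$ be the greatest rank of a free abelian subgroup. This number is monotone, is additive on direct products, and is unchanged on passing to a subgroup of finite index. We have $r(B_n)=n-1$; see \cite{BLM}.

For $n\ge3$ let $Z$ be the centre of $B_n$, which is infinite cyclic. The groups $B_n$ and $P_n/Z$ are torsion free. A {\em multicurve} is a non-empty set of isotopy classes of disjoint simple closed curves, each enclosing at least $2$ and at most $n-1$ punctures. We need the following known facts.

\begin{enumerate}[(B1)]
\item A subgroup which has infinite image in $B_n/Z$ and contains no pseudo-Anosov element has a non-empty canonical reduction system. This is a multicurve preserved by the normaliser of the subgroup \cite[Chapter 7]{Iv}.

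\item The centraliser of a pseudo-Anosov braid is abelian \cite[Proposition 4.1]{GW}.

\item If $\tau$ has finite order $m\ge2$ modulo $Z$, then $m$ divides $n$ or $n-1$, and $C(\tau)$ is isomorphic to the braid group of the annulus on $d=\lfloor n/m\rfloor$ strands (\cite{BDM}; see \cite[Section 3]{GW}). This group has finite index in $B_{d+1}$, so $r(C(\tau))=\lfloor n/m\rfloor$.

\item Let $t_M$ be the product of the Dehn twists about the curves of a multicurve $M$. The centraliser of any non-trivial power of $t_M$ is the stabiliser of $M$ \cite[Chapter 3]{FM}. A pure braid preserving $M$ fixes each of its curves, since they enclose different sets of punctures.

\item Suppose that no curve of $M$ encloses another. Let $D_1,\dots,D_k$ be the discs bounded by $M$, together with a small disc about each remaining puncture, and let $D_i$ contain $n_i$ punctures. Then $k<n$ and $n_i<n$. A braid $f$ preserving $M$ sends each $D_i$ to some $D_{f(i)}$. It is determined by its {\em tubular braid} $\hat f\in B_k$ and its {\em interior braids} $f_i\in B_{n_i}$. These may be prescribed freely, subject to $n_{f(i)}=n_i$. They multiply by the rules $\widehat{fg}=\hat f\hat g$ and $(fg)_i=f_{g(i)}g_i$. See \cite[Sections 2 and 5]{GW}.
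\end{enumerate}

\begin{prop}\label{prop:rank}
Let $U$ and $W$ be commuting subgroups of $B_n$ such that $r(U)=r(C(W))$ and $r(W)=r(C(U))$. Then $C(U)$ and $C(W)$ commute.
\end{prop}

\begin{proof}
We use induction on $n$. For $n\le2$ the group is abelian, so let $n\ge3$. Up to interchanging $U$ and $W$ there are three cases.

\medskip\noindent{\bf Case 1.} {\em Both $U$ and $W$ contain pseudo-Anosov elements.}
These two elements commute, so by (B2) they have the same abelian centraliser. It contains $C(U)$ and $C(W)$.

\medskip\noindent{\bf Case 2.} {\em $U$ has finite image in $B_n/Z$.}
Then $r(C(W))\le1$, so every element of $C(W)$ has a non-trivial power in $Z$. Hence $C(W)\cap P_n=Z$. Being torsion free and virtually cyclic, $C(W)$ is cyclic. Write $C(W)=\la\tau\ra$ and $UZ=\la\tau_1\ra$. Let $m$ and $m_1$ be the orders of $\tau$ and $\tau_1$ modulo $Z$, so that $m_1$ divides $m$. We have
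\[
W\le C(\tau)\le C(\tau_1)=C(U),
\]
so $r(C(\tau))=r(C(\tau_1))$. If $m_1<m$, then $r(C(\tau))=\lfloor n/m\rfloor$, while $r(C(\tau_1))$ is $n-1$ for $m_1=1$ and $\lfloor n/m_1\rfloor$ for $m_1\ge2$. As $n\ge3$ and $m$ divides $n$ or $n-1$, the second rank is strictly larger. So $m_1=m$. Thus $C(W)=UZ$, which commutes with $C(U)$.

\medskip\noindent{\bf Case 3.} {\em $U$ has infinite image in $B_n/Z$ and contains no pseudo-Anosov element.}
Let $M$ consist of the outermost curves of the canonical reduction system of $U$. It is preserved by $U$ and by $C(U)\ge W$. We first show that
\begin{equation}\label{eq:orbits}
\text{$C(W)$ preserves every $U$-orbit $N\subseteq M$.}
\end{equation}
By (B4), $t_N$ lies in $C(U)$ and commutes with $W\cap P_n$. The latter group contains a free abelian subgroup of rank $r(W)=r(C(U))$, which must therefore contain a non-trivial power of $t_N$. So $C(W)$ commutes with this power, and \eqref{eq:orbits} follows from (B4). In particular $C(W)$ preserves $M$. The same argument shows that $C(U)$ preserves every $W$-orbit in $M$.

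Adopt the notation of (B5). For a subgroup $H$ preserving $M$ put
\[
\hat H=\{\hat f:f\in H\}\le B_k,\qquad H_i=\{f_i:f\in H,\ f(i)=i\}\le B_{n_i}.
\]
If $H$ commutes with $K$, then $\hat H$ commutes with $\hat K$ and $H_i$ commutes with $K_i$. Let $I$ be a set of representatives for the $W$-orbits on $\{1,\dots,k\}$. We claim that
\begin{equation}\label{eq:ranks}
r(U)\le r(\hat U)+\sum_{i\in I}r(U_i)\le r(C(\hat W))+\sum_{i\in I}r(C(W_i))\le r(C(W)),
\end{equation}
where $C(\hat W)$ is taken in $B_k$ and $C(W_i)$ in $B_{n_i}$.

An element $f\in U\cap P_n$ fixes every index and satisfies $f_{w(i)}=w_if_iw_i^{-1}$ for $w\in W$. So $U\cap P_n$ embeds in $\hat U\times\prod_{i\in I}U_i$, which gives the first inequality. The second holds term by term. For the third, take $p\in C(\hat W)\cap P_k$ and $c_i\in C(W_i)$ for $i\in I$. Define a braid $f$ by
\[
\hat f=p,\qquad f_{w(i)}=w_ic_iw_i^{-1}\quad(w\in W,\ i\in I).
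\]
This is well defined because $c_i$ centralises $W_i$, and the multiplication rules show that $f\in C(W)$. We obtain an embedding of $(C(\hat W)\cap P_k)\times\prod_{i\in I}C(W_i)$ in $C(W)$, which proves the claim.

By hypothesis the two ends of \eqref{eq:ranks} are equal. Any index can be included in $I$, so $r(\hat U)=r(C(\hat W))$ and $r(U_i)=r(C(W_i))$ for all $i$. The same holds with $U$ and $W$ interchanged. By induction, $C(\hat U)$ commutes with $C(\hat W)$, and $C(U_i)$ commutes with $C(W_i)$ for all $i$.

Now let $g\in C(W)$ and $h\in C(U)$. Then $\hat g$ and $\hat h$ commute, and it remains to show that $(gh)_j=(hg)_j$ whenever $n_j\ge2$. By \eqref{eq:orbits} and its counterpart, there are $u\in U$ and $w\in W$ such that $ug$ and $wh$ fix $j$. As $ug\in C(W)$ and $wh\in C(U)$, their interior braids at $j$ lie in $C(W_j)$ and $C(U_j)$, and so commute. Now
\[
(ug)(wh)=uw\cdot gh,\qquad(wh)(ug)=uw\cdot hg.
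\]
Therefore $(uw)_{gh(j)}(gh)_j=(uw)_{hg(j)}(hg)_j$. Since $gh(j)=hg(j)$, we conclude that $(gh)_j=(hg)_j$.
\end{proof}

\begin{thm}\label{thm:braid}
For $n\ge2$, the braid group $B_n$ and each of its subgroups of finite index have centraliser dimension $2n-4$.
\end{thm}

\begin{proof}
For a centraliser $D$ in $B_n$ put $\mu(D)=r(D)-r(D')$. Both ranks lie between $1$ and $n-1$, so $|\mu(D)|\le n-2$. Let $D<E$ be centralisers. Then $r(D)\le r(E)$ and $r(E')\le r(D')$. If both were equalities, Proposition \ref{prop:rank}, with $U=D$ and $W=E'$, would show that $D'$ commutes with $E$, so that $E\le D$. Hence $\mu(D)<\mu(E)$. It follows that $B_n$, and therefore every subgroup, has centraliser dimension at most $2n-4$.

For the lower bound we use a pants decomposition with transversals, as in \cite{BCG}. Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators, and let $z_k$ be the full twist on the first $k$ strands. The $z_k$ commute with each other, and $\sigma_k$ commutes with $z_l$ for $l\ne k$. For $2\le k\le n-1$ the braids $z_k$ and $\sigma_k^2$ are Dehn twists about curves which intersect essentially, so no non-trivial powers of them commute. Thus
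\[
(z_{n-1},\sigma_{n-1}),\ \dots,\ (z_2,\sigma_2),\ (\sigma_2,z_2),\ \dots,\ (\sigma_{n-1},z_{n-1})
\]
is a ladder of length $2n-4$. It remains one when its entries are replaced by non-trivial powers, and these can be chosen in any given subgroup of finite index.
\end{proof}

\begin{expl}
Centralisers of subsets of a set of $m$ elements form chains of length at most $m$. Since $2n-4>n-1$ for $n\ge4$, the theorem of \cite{DKR2} fails for these braid groups. It fails for Coxeter groups too. The symmetric group of degree $4$ has three Coxeter generators, and a chain of centralisers of orders $24,8,4,2,1$.
\end{expl}

Together, Theorems \ref{thm:formula} and \ref{thm:braid} give the centraliser dimension of every Artin group which is a graph product of braid groups $B_{n_v}$, with $n_v\ge2$: one takes $v^*=v^\perp$ and $\omega(v)=2n_v-4$. The partially commutative groups are the case where every $n_v$ is $2$. The proofs show that in this class the dimension is attained by centralisers of sets of the elements $\sigma_k$ and $z_k$. Each of these elements is central in a standard parabolic subgroup of spherical type. We leave open whether central elements of such subgroups suffice in every Artin group.

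\begin{thebibliography}{99}
\bibitem{Bar} D.~A.~Barkauskas, Centralizers in graph products of groups, {\em J. Algebra} 312 (2007), 9--32.
\bibitem{BCG} E.~A.~Bering IV, G.~Conant and J.~Gaster, On the complexity of finite subgraphs of the curve graph, arXiv:1609.02548.
\bibitem{BDM} D.~Bessis, F.~Digne and J.~Michel, Springer theory in braid groups and the Birman--Ko--Lee monoid, {\em Pacific J. Math.} 205 (2002), 287--309.
\bibitem{BLM} J.~S.~Birman, A.~Lubotzky and J.~McCarthy, Abelian and solvable subgroups of the mapping class groups, {\em Duke Math. J.} 50 (1983), 1107--1120.
\bibitem{Bla} V.~Blatherwick, Centraliser dimension of free partially commutative nilpotent groups of class 2, {\em Glasgow Math. J.} 50 (2008).
\bibitem{BHR} B.~Bre\v{s}ar, M.~A.~Henning and D.~F.~Rall, Total dominating sequences in graphs, {\em Discrete Math.} 339 (2016), 1665--1676.
\bibitem{DKR1} A.~J.~Duncan, I.~V.~Kazachkov and V.~N.~Remeslennikov, Centraliser dimension and universal classes of groups, arXiv:math/0502498.
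\bibitem{DKR2} A.~J.~Duncan, I.~V.~Kazachkov and V.~N.~Remeslennikov, Centraliser dimension of partially commutative groups, {\em Geom. Dedicata} 120 (2006), 73--97; arXiv:math/0506072.
\bibitem{DKR3} A.~J.~Duncan, I.~V.~Kazachkov and V.~N.~Remeslennikov, Parabolic and quasiparabolic subgroups of free partially commutative groups, {\em J. Algebra} 318 (2007), 918--932; arXiv:math/0702431.
\bibitem{EH} A.~Escalier and C.~Horbez, Isomorphisms and automorphisms of graph products of groups, arXiv:2607.22303.
\bibitem{FM} B.~Farb and D.~Margalit, {\em A Primer on Mapping Class Groups}, Princeton University Press, 2012.
\bibitem{GW} J.~Gonz\'alez-Meneses and B.~Wiest, On the structure of the centralizer of a braid, {\em Ann. Sci. \'Ecole Norm. Sup.} 37 (2004), 729--757; arXiv:math/0305156.
\bibitem{Green} E.~R.~Green, {\em Graph Products of Groups}, Ph.D. thesis, University of Leeds, 1990.
\bibitem{Iv} N.~V.~Ivanov, {\em Subgroups of Teichm\"uller Modular Groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.
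\bibitem{Lin} J.~C.-H.~Lin, Zero forcing number, Grundy domination number, and their variants, arXiv:1706.00798.
\bibitem{MS} A.~Myasnikov and P.~Shumyatsky, Discriminating groups and c-dimension, {\em J. Group Theory} 7 (2004), 135--142.
\bibitem{Serre} J.-P.~Serre, {\em Trees}, Springer, 1980.
\bibitem{Tim} E.~I.~Timoshenko, Centralizer dimensions of partially commutative metabelian groups, {\em Algebra and Logic} 57 (2018).
\bibitem{Yu} H.~K.~Yumak, Groups satisfying the minimal condition on centralizers are complete co-analytic, arXiv:2610.31601.
\end{thebibliography}

\end{document}
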